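\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\cdeg}{cdeg}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Reducible curves on rational surfaces]{Birational classification of reducible curves\\on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the birational classification of irreducible curves on rational surfaces, and the determination of their Cremona minimal models, to all reduced curves. We show that any two plane models are joined by de Jonqui\`eres transformations along which the degree rises by at most an absolute constant. We deduce an algorithm which finds a Cremona minimal model of any reduced plane curve.
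\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $B$ be a reduced curve in the complex projective plane. The minimal degree problem asks for the curves of least degree into which $B$ can be moved by a Cremona transformation. It is part of the birational classification of pairs $(S,C)$, where $S$ is a rational surface and $C$ is a reduced curve on it.

For irreducible curves the problem was solved by Calabri and Ciliberto \cite[Theorems 0.1 and 0.2]{CC1} and by Mella and Polastri \cite{MP}, after work of Jung, Castelnuovo, Kumar--Murthy, Iitaka and many others; the history is told in \cite{CC2}. For reducible curves, the results we know of centre on the question whether the curve can be contracted to points. Iitaka \cite{Ii} treated two components, and Kojima and Takahashi \cite{KT} studied the log plurigenera for at most four. Calabri and Ciliberto treated unions of at least twelve lines \cite{CC2} and connected divisors of negative Kodaira dimension \cite{CC3}. Mella \cite{Me} points out how little is known in the non-contractible case, even for unions of lines.

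The obstacle is that a component contracted by one transformation may be brought back by the next. We therefore regard the components of $C$ as divisorial valuations. A \emph{model} of $(S,C)$ is a smooth projective surface $Y$ with a birational map from $S$. We write $C_Y$ for the sum of the components which appear as curves on $Y$, and call the others \emph{hidden}. Two pairs are \emph{birationally equivalent} if a birational map induces a bijection between their components. The \emph{degree} of a plane model $\Pi\cong\PP^2$ is the degree of $C_\Pi$. The \emph{Cremona degree} $\cdeg(C)$ is the least degree of a plane model, as in \cite{CC2}. In \cite{CC1} no component may be hidden, and we write $\cdeg^+(C)$ for the minimum under this restriction. For $C$ smooth, let $\tau$ be the largest real number such that $C+\tau K_S$ is pseudoeffective.

Our first two results remove the irreducibility hypothesis from the classification and from the minimal degree problem.

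\begin{theorem}\label{thmA}
Let $S$ be a rational surface and $C$ a smooth curve on it with $k$ components. Exactly one of the following cases occurs.
\begin{enumerate}[(i)]
\item \emph{The negative case:} $\tau<1$, or equivalently $\kappa(K_S+C)=-\infty$. Then $\cdeg(C)\le23$. The pairs with $\cdeg(C)=0$ form a single equivalence class, that of $k$ concurrent lines.

\item \emph{The del Pezzo case:} $\tau\ge1$ and the nef part of $C+\tau K_S$ is zero. There is a model $Z$ with
\[
C_Z=\Delta+N_0,\qquad \Delta\equiv-\tau K_Z,\qquad \Delta,N_0\ge0,
\]
where the support of $N_0$ is negative definite and contains no $(-1)$-curve. A point of $Z$ has multiplicity at most $\tau$ for $\Delta$, or at most $\tau+1$ if its exceptional curve is a component of $C$. Furthermore:
\begin{itemize}
\item if $\tau>1$, every birational equivalence of pairs induces an isomorphism of their models $Z$;
\item if $\tau\le3$, then $\cdeg(C)\le23$;
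\item if $\tau>3$, then $-K_Z$ is nef and $N_0$ is supported on $(-2)$-curves. Either $Z$ is $\F_0$ or $\F_2$, or it is a plane blown up at no more than nine points and
\[
3\tau\le\cdeg(C)\le3\tau+5 .
\]
The constant $5$ is optimal.
\end{itemize}

\item \emph{The ruled case:} $\tau\ge1$ and the nef part of $C+\tau K_S$ is a positive multiple of a pencil $|F|$ of rational curves, with $C\cdot F=2\tau$. This pencil is a birational invariant. It is the ruling of a model $\F_n$ on which the horizontal part of $C$ has multiplicities at most $\tau$. This model is unique up to elementary transformations at points of multiplicity $\tau$.
\end{enumerate}
In case (iii) with $\cdeg(C)>23$, the pencil $|F|$ is a pencil of lines in some plane model of degree at most $\cdeg(C)+10$. The same holds for a ruling of $Z$ in case (ii), if $\tau>3$ and $Z$ is $\F_0$ or $\F_2$.
\end{theorem}

The \emph{type} of a plane model records the degree of each component, which is $0$ for a hidden one. When no component is hidden, it also records the multiplicities of the singular points, infinitely near ones included.

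\begin{theorem}\label{thmB}
There is a computable function $\delta(d)$ with the following property. If a reduced plane curve $B$ of degree at most $d$ has a plane model of degree at most $d$, then a model of the same type is obtained from $B$ by a Cremona transformation of degree at most $\delta(d)$.

In particular, there is an algorithm which, given $B$ with algebraic coefficients, computes $\cdeg(B)$ and $\cdeg^+(B)$, together with Cremona transformations attaining them.
\end{theorem}

The shape of the minimal models is described in Proposition \ref{prop:shape}. Both theorems rest on the following form of the Noether--Castelnuovo Theorem, whose constant does not depend on the number of components.

\begin{theorem}\label{thmC}
Let $d\ge9$ be an integer. Any two plane models of $(S,C)$ of degree at most $d$ are joined by a chain of de Jonqui\`eres transformations through plane models of degree at most $d+10$. These can be chosen to be dominated by any given model which dominates the first two and on which $C$ is smooth with no hidden component.
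\end{theorem}

The division into three cases is a consequence of log minimal model theory, and the models in (iii) are Iitaka's $\sharp$-models, as in \cite{CC1}. The main new points are the uniform degree estimates and the algorithm. The proof of Theorem \ref{thmC} follows a path on the boundary of the pseudoeffective cone, an idea taken from the approach to the Sarkisov program of Hacon--McKernan \cite{HM} and Shokurov--Choi \cite{SC}. The stopping rule of the algorithm is the familiar one given by Noetherianity.

The results have some limits. The constant $10$ in Theorem \ref{thmC} cannot be lowered below $2$, but we do not claim that $10$ or $23$ is optimal, and we give no practical bound for $\delta(d)$. We give no unique model for the non-contractible pairs in (i), nor in (ii) when $\tau=1$. We also do not decide whether two given curves are Cremona equivalent. Example \ref{ex:halphen} shows that no degree bound like that of Theorem \ref{thmB} exists for this problem.

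In \S\ref{sec:prel} we set up notation and review elementary transformations. Adjoint divisors at the pseudoeffective threshold are studied in \S\ref{sec:adj}, and the surfaces they produce in \S\ref{sec:dp}. Theorems \ref{thmC}, \ref{thmA} and \ref{thmB} are proved in \S\S\ref{sec:fact}, \ref{sec:main} and \ref{sec:min} respectively. Applications and examples are in \S\ref{sec:ex}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}
The ground field is $\C$. Unless otherwise stated, surfaces are smooth, projective and rational. Divisors may have real coefficients, $\equiv$ is numerical equivalence, and pull-backs are omitted from the notation. A pseudoeffective class $A$ has a Zariski decomposition $A\equiv P+N$ into a nef and a negative part. If $A\equiv Q+G$ with $Q$ nef and $G$ effective, then $N\le G$. In particular $P\ne0$ if $Q\not\equiv0$.

A model $X$ \emph{dominates} a model $Y$ if the map from $X$ to $Y$ is a morphism. A \emph{resolution} is a model $X$ with no hidden component and with $C_X$ smooth; on a resolution we write $C$ for $C_X$. Blow-ups of resolutions are resolutions.

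Let $x$ be a point of a model $W$, and $E_x$ its exceptional curve or the total transform of this curve. Put $\mu_x=\mult_xC_W$. Put $\eps_x=1$ if the exceptional curve is a component of $C$, and $\eps_x=0$ otherwise. If $X\to Y$ blows up proper or infinitely near points $x$, then
\begin{equation}\label{eq:blow}
C_X=C_Y-\sum m_xE_x,\qquad K_X=K_Y+\sum E_x,\qquad m_x=\mu_x-\eps_x .
\end{equation}
If $H$ is the class of a line of a plane model dominated by a resolution, the degree of the model is $C\cdot H$.

A \emph{ruling} of a model is a base point free pencil of rational curves with smooth irreducible general member. We identify it with its pull-backs. Two plane models differ by a de Jonqui\`eres transformation exactly when they share a pencil of lines.

We use three known results.
\begin{enumerate}[(F1)]
\item Two plane models dominated by a surface $Z$ are joined by de Jonqui\`eres transformations through plane models dominated by $Z$. Indeed, in Castelnuovo's factorization the base points of the first factor can be taken among those of the given map \cite[Theorem 1 and Lemma 1.3]{BF}.
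\item If $\Theta$ is an effective divisor with coefficients at most $1$ and $K+\Theta$ is pseudoeffective, then the nef part of $K+\Theta$ is semiample \cite[Theorem 1.1]{Fu}.
\item A del Pezzo surface with Du Val singularities and Picard number one has at most four singular points, and there is one of degree $1$ with singularities $4A_2$ \cite{MZ}.
\end{enumerate}

\subsection{Elementary transformations}\label{ssec:elm}
Let $Y\cong\F_n$ be a model, with ruling $|F|$ and a section $E$ such that $E^2=-n$. Write $C_Y=D+V$, where $D$ is the horizontal part and $V$ consists of $v$ fibres. Put $h=D\cdot F=C\cdot F$, and define $a=a(Y)$ by
\[
D\equiv-\tfrac h2K_Y+aF,\qquad\text{so that}\qquad p_a(D)=(h-1)(h-1+a).
\]
An elementary transformation at a point of multiplicity $m$ for $D$ changes $a$ into $a+h/2-m$. If $h\ge2$, then $p_a(D)\ge1-h$ gives $a\ge-h$. Hence finitely many elementary transformations lead to a \emph{$\sharp$-model}, that is, one on which all multiplicities of $D$ are at most $h/2$.

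\begin{lemma}\label{lem:elm}
Two such models $Y,Y'$ with the same ruling are joined by elementary transformations through models $Y_j$ for which the sequence $a(Y_j)$ is convex. The $Y_j$ are dominated by every model dominating $Y$ and $Y'$. If $Y$ and $Y'$ are $\sharp$-models, all the centres have multiplicity $h/2$ for $D$.
\end{lemma}

\begin{proof}
Take a shortest chain of elementary transformations. Those in different fibres commute. Within one fibre no step undoes the previous one, so each centre is infinitely near to the previous centre. Thus the centres are proper or infinitely near points of $Y$. Blowing them up gives the minimal resolution of the map, and this dominates all the $Y_j$. We may order the centres so that their multiplicities for $D$ do not increase, and then $a(Y_j)$ is convex. If $Y$ is a $\sharp$-model, then $a(Y')\ge a(Y)$, with equality only if all these multiplicities are $h/2$. The last assertion follows by symmetry.
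\end{proof}

We obtain a plane model $\Pi(Y)$ by making $|n-1|$ elementary transformations at general points and contracting the negative section of the resulting $\F_1$. If $n\ge2$ and $D$ has a component other than $E$, the points are chosen on that component. Otherwise they are general in $Y$.

\begin{lemma}\label{lem:plane}
The degree of $\Pi(Y)$ is $2h+a+v$ if $n=0$. It is $v$ if $n\ge1$ and $D\le E$. In the remaining cases it is at most $2h+2a+v+1$.
\end{lemma}

\begin{proof}
For $n=0$ the degree is $C_Y\cdot(E+F)$. For $n\ge1$ the lines correspond to the curves of $|E+nF|$ through the $n-1$ points. This gives degree $v$ if $D\le E$, and degree $h+a+v+1+(h/2-1)n$ otherwise. Since $D$ is reduced, $D\cdot E\ge-n$, which reads $(h/2-1)n\le h+a$.
\end{proof}

\section{Adjoint divisors at the threshold}\label{sec:adj}

Let $X$ be a surface and $\Theta$ an effective divisor on it with coefficients at most $1$. We call $A=K_X+\Theta$ \emph{critical} if it is pseudoeffective, while $K_X+t\Theta$ is not pseudoeffective for $t<1$. A critical class is not big. We write $A\equiv P+N$ for its Zariski decomposition.

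\begin{lemma}\label{lem:crit}
Let $A$ be critical. Then either $P=0$, or $P\equiv\alpha F$ with $\alpha>0$ and $|F|$ a ruling.

If $P=0$, contract $(-1)$-curves in the support of $N$ as long as possible. The resulting surface $Z$ does not depend on the order, and the images of $N$ and $\Theta$ satisfy $N_Z\le\Theta_Z$. If all coefficients of $\Theta$ are less than $1/3$, then $-K_Z$ is nef and the components of $N_Z$ are $(-2)$-curves.
\end{lemma}

\begin{proof}
If $P\neq0$, then by (F2) it is a positive multiple of the general fibre $F$ of a fibration, and $A\cdot F=0$. If $\Theta$ were vertical, $P-\eta\Theta$ would be pseudoeffective for small $\eta>0$, against criticality. So $K\cdot F=-\Theta\cdot F<0$, and $|F|$ is a ruling.

Let $P=0$. Two $(-1)$-curves in a negative definite configuration are disjoint, so $Z$ is well defined. Every component $\Gamma$ of $N_Z$ has $K_Z\cdot\Gamma\ge0$. Write $\Theta_Z-N_Z=G^+-G^-$, with $G^\pm$ effective and without common components. This divisor is equivalent to $-K_Z$, and $G^-$ is supported on $N_Z$. Hence
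\[
0\ge-K_Z\cdot G^-=G^+\cdot G^--(G^-)^2\ge-(G^-)^2,
\]
and $G^-=0$.

Suppose the coefficients of $\Theta$ are at most $c<1/3$, and that $K_Z\cdot\Gamma>0$ for some irreducible curve $\Gamma$. Then $G^+\cdot\Gamma<0$, so $\Gamma^2<0$ and
\[
K_Z\cdot\Gamma=-G^+\cdot\Gamma\le-c\,\Gamma^2\le c\,(K_Z\cdot\Gamma+2).
\]
This gives $K_Z\cdot\Gamma<1$, a contradiction. So $-K_Z$ is nef, and it is trivial on the components of $N_Z$.
\end{proof}

We attach to a critical class $A$ a non-empty set $\Sigma(A)$. If $P\equiv\alpha F$, it consists of the ruling $|F|$ alone. If $P=0$, it consists of all rulings of $Z$ and all planes dominated by $Z$.

\begin{lemma}\label{lem:semi}
Let $A$ be critical. Every critical class $A'\equiv P'+N'$ sufficiently close to $A$ satisfies $\Sigma(A')\subseteq\Sigma(A)$.
\end{lemma}

\begin{proof}
Suppose $P\equiv\alpha F$. Fix an ample class $L$ and write $A'-A\equiv\beta L+W$ with $W\cdot F=0$. Then $\beta\ge0$, because $A'\cdot F\ge0$. The space $F^\perp$ is spanned by the components of the fibres. So for $A'$ close to $A$, the class $\frac\alpha2F+W$ is effective, and
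\[
A'\equiv\beta L+\tfrac\alpha2F+\text{(effective)}.
\]
Since $A'$ is not big, $\beta=0$. Thus $P'\neq0$ and $P'\cdot F=0$, so $P'$ is a multiple of $F$.

Suppose $P=0$, and let $\Gamma$ be a component of $N$. By negative definiteness there is an effective divisor $G$, supported on $N$, with $G\cdot\Gamma=-1$ and orthogonal to the other components of $N$. Then $\Gamma$ is the only irreducible curve meeting $G$ negatively. We have $G\cdot A<0$, so $G\cdot A'<0$ for $A'$ close to $A$. Hence $\Gamma$ is a component of $N'$. Thus the support of $N'$ contains that of $N$. If $P'=0$, it follows that $Z$ dominates the surface $Z'$ attached to $A'$. If $P'\equiv\alpha'F'$, then $N$ is vertical for $|F'|$, so $|F'|$ is a ruling of $Z$.
\end{proof}

\section{Plane models of surfaces with nef anticanonical class}\label{sec:dp}

We refer to $\F_0$ and $\F_2$ as \emph{quadrics}.

\begin{proposition}\label{prop:dp}
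Let $Z$ be a surface with $-K_Z$ nef which is not a quadric. Let $R$ be a reduced, negative definite union of $(-2)$-curves on $Z$.
\begin{enumerate}[(i)]
\item $Z$ is a plane blown up at no more than nine points. Each of its rulings is a pencil of lines of a plane dominated by $Z$.
\item If $K_Z^2>0$, then $H\cdot R\le10$ for every plane dominated by $Z$.
\item $H\cdot R\le5$ for some plane dominated by $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $K_Z^2\ge0$, and no irreducible curve has self-intersection less than $-2$. Contracting curves in the fibres of a ruling thus leads to $\F_n$ with $n\le2$. If there is a reducible fibre, the two choices for the last contraction give both parities of $n$. So we can always reach $\F_1$.

(ii) The lattice $K_Z^\perp$ is negative definite of rank at most $8$. The connected components $R_1,\dots,R_\nu$ of $R$ are orthogonal vectors of square $-2$ in it. The projection of $H$ to $K_Z^\perp$ has square $1-9/K_Z^2$. Put $b_j=H\cdot R_j$. Bessel's inequality, and $3b\le b^2+2$ for integers $b$, give
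\begin{equation}\label{eq:bessel}
\sum b_j^2\le2\Bigl(\frac9{K_Z^2}-1\Bigr),\qquad 3\,H\cdot R\le2\Bigl(\frac9{K_Z^2}-1\Bigr)+2\nu .
\end{equation}
The last term is at most $32$.

(iii) Contract $R$ and run the minimal model program on the resulting Du Val surface. Suppose it ends with a fibration. Then $Z$ has a ruling for which $R$ is vertical. A fibre containing a $(-2)$-curve has at least three components, and $Z$ has Picard number at most $10$. So $R$ lies in at most four fibres, and the plane given by (i) has $H\cdot R\le4$.

Otherwise the program ends with a Du Val del Pezzo surface of Picard number one. Then $Z$ dominates its minimal resolution $Z'$, and the image of $R$ is contained in the union $R'$ of the $(-2)$-curves of $Z'$. If $Z'=\F_2$, then $Z\to Z'$ blows up some point $x\notin E$. The plane with $H=E+2F-E_x$ has $H\cdot R\le1$.

If $Z'\ne\F_2$, we may replace $(Z,R)$ by $(Z',R')$. Now $R$ has $9-K_Z^2$ irreducible components, and $\nu\le4$ by (F3). If $K_Z^2\ge2$ or $\nu\le1$, then \eqref{eq:bessel} gives $H\cdot R\le5$ for every plane.

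Let $K_Z^2=1$ and $\nu\ge2$. Some connected component, say $R_1$, contains two curves with $\Gamma_1\cdot\Gamma_2=1$. Put $w_1=\Gamma_1-\Gamma_2$, let $w_2$ be an irreducible component of $R_2$, and put $w=w_1+w_2$. Then $w_1^2=-6$ and $w_2^2=-2$. Also $w$ is not divisible by $2$, because $w\cdot\Gamma_1=-3$. Acting by the Weyl group generated by the reflections in the curves of $R$, we may assume that $w$ is non-negative on all these curves.

Put $H=w-3K_Z$, so that $H^2=1$ and $H\cdot K_Z=-3$. By Riemann--Roch, $H$ is effective. A $(-1)$-curve has class $\beta-K_Z$, with $\beta\in K_Z^\perp$ and $\beta^2=-2$. Its intersection with $H$ is $3+w\cdot\beta$. By Cauchy--Schwarz $|w\cdot\beta|\le4$, with equality only if $w=\pm2\beta$, which is excluded. So $H$ is nef. As $(H+K_Z)\cdot H<0$, it defines a birational morphism to $\PP^2$ \cite[Proposition 6.1]{CC1}. Finally
\[
H\cdot R=w_1\cdot R_1+w_2\cdot R_2\le[\sqrt{12}\,]+2=5.\qedhere
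\]
\end{proof}

\section{Factorization of Cremona transformations}\label{sec:fact}

Let $X$ be a resolution of $(S,C)$ which dominates two plane models $\Pi_0,\Pi_1$, possibly equal, with line classes $H_0,H_1$. For $c\ge0$ and $0\le u\le1$, put $M=(1-u)H_0+uH_1$. Let $s=s(c,u)$ be the least real number such that
\[
A(c,u)=K_X+cC+sM
\]
is pseudoeffective. Since $M$ is big, $s$ is continuous.

Call $c$ \emph{admissible} if $0<c<1/3$ and $K_X+cC$ is not pseudoeffective. In this case $s>0$. Represent $sM$ by a combination of many general lines of $\Pi_0$ and $\Pi_1$, with coefficients at most $c$. Then $A(c,u)$ is critical.

Suppose its nef part is zero. Let $Z$ be the surface of Lemma \ref{lem:crit}, and let $R$ be the support of $N_Z$. Then $-K_Z\equiv cC_Z-N_Z+sM_Z$ and $N_Z\le cR$. The general lines move, so they are not components of $N_Z$, and $N_Z\le cC_Z$. Hence $-K_Z$ is nef and big, and every nef class $Q$ on $Z$ satisfies
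\begin{equation}\label{eq:key}
c\,C_Z\cdot Q\le-K_Z\cdot Q-s\,M\cdot Q+c\,R\cdot Q .
\end{equation}
If $Q$ is the line class of a plane or the class of a ruling, then $M\cdot Q\ge1$.

Let $\cG_e$ be the following graph. Its vertices are the rulings of all models, and the plane models of degree at most $e$ dominated by $X$. Each plane is joined to its pencils of lines.

\begin{lemma}\label{lem:conn}
Let $d$ be an integer such that $\Pi_0$ has degree at most $d$. If $c$ is admissible and $3-s<c(d+1)$, then $\Sigma(A(c,u))$ is contained in a single connected component of $\cG_{d+10}$.
\end{lemma}

\begin{proof}
If the nef part is non-zero, or if $Z=\F_2$, the set consists of one ruling. Suppose $Z$ is not a quadric. By \eqref{eq:key} and Proposition \ref{prop:dp}(ii), each plane dominated by $Z$ has degree at most $(3-s)/c+10<d+11$. The assertion then follows from (F1) and Proposition \ref{prop:dp}(i).

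Let $Z=\F_0$, with rulings $|F_1|,|F_2|$. Put $h_i=C_Z\cdot F_i$, with $h_1\le h_2$. Let $m$ be the largest multiplicity of $C_Z$. We claim that $h_1+h_2-m\le d$.

By \eqref{eq:key} we have $ch_i\le2-s$, so $h_1/2+h_2<d+1$. This proves the claim if $m>h_1/2$. If $m\le h_1/2$, let $C'$ be the strict transform of $C_Z$ on $X$. Then
\[
C'+mK_X\equiv(h_2-2m)F_1+(h_1-2m)F_2+\text{(effective)}.
\]
Intersecting with $H_0$ gives $d-3m\ge h_1+h_2-4m$, which is the claim.

Among the points of $Z$ blown up by $X\to Z$ there is one, $x$, of multiplicity at least $m-1$. Indeed, all singular points of $C_Z$ are blown up, and $X\ne Z$. The plane with line class $F_1+F_2-E_x$ is dominated by $X$. By \eqref{eq:blow} it has degree at most $d+2$, and it is joined to both rulings.
\end{proof}

\begin{proposition}\label{prop:side}
If $\Pi_0$ has degree at most $d$ and $c$ is admissible, then $\Sigma(A(c,0))$ lies in the connected component of $\Pi_0$ in $\cG_{d+10}$.
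\end{proposition}

\begin{proof}
Every $c'\in(0,c]$ is admissible. Intersecting $A(c',0)$ with $H_0$ gives $3-s\le c'd$, so Lemma \ref{lem:conn} applies. By Lemma \ref{lem:semi}, the component containing $\Sigma(A(c',0))$ is a locally constant, hence constant, function of $c'$.

Let $d_0$ be the degree of $\Pi_0$. By \eqref{eq:blow},
\[
K_X+c'C+(3-c'd_0)H_0\equiv\sum(1-c'm_x)E_x .
\]
For small $c'$ the right-hand side is effective, and its support is the whole exceptional locus of $X\to\Pi_0$. It is therefore $A(c',0)$, and $\Sigma(A(c',0))=\{\Pi_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\Pi_0,\Pi_1$ be the two models, and put $c=3/(d+1)<1/3$. Since $(K_X+cC)\cdot H_0<0$, the number $c$ is admissible. For all $u$ we have $3-s<3=c(d+1)$. By Lemmas \ref{lem:conn} and \ref{lem:semi}, the sets $\Sigma(A(c,u))$, for $0\le u\le1$, all lie in one connected component of $\cG_{d+10}$. By Proposition \ref{prop:side}, applied to each of the two planes, this component contains $\Pi_0$ and $\Pi_1$.
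\end{proof}

\section{The main classification theorem}\label{sec:main}

In this section we prove Theorem \ref{thmA}. If we blow up a point $x$ of a resolution, $C+tK$ is replaced by its pull-back plus $(t-m_x)E_x$, with $m_x\in\{0,1\}$. For $t\ge1$ this changes neither pseudoeffectivity nor the nef part. So the condition $\tau\ge1$ is birationally invariant, and when it holds, so are $\tau$ and the nef part of $C+\tau K$.

By (F2), $\tau<1$ is equivalent to $\kappa(K_S+C)=-\infty$. If $\tau\ge1$, then $K+C/\tau$ is critical. Lemma \ref{lem:crit} now gives the division into three cases.

\subsection{Pairs of bounded Cremona degree}

\begin{lemma}\label{lem:six}
Let $|F|$ be a ruling of some model, with $h=C\cdot F\le6$. Then either $\cdeg(C)\le23$, or the pair presents the ruled case with pencil $|F|$. If $h\le1$, then $\cdeg(C)=0$.
\end{lemma}

\begin{proof}
We use the notation of \S\ref{ssec:elm}. Let $h\le1$. Elementary transformations at general points of the fibres in $V$ make $V=0$. Further ones, at general points of $Y$ or of $D$, lead to $\F_1$ with $D\le E$. So $\cdeg(C)=0$.

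Let $h\ge2$, and let $Y$ be a $\sharp$-model. If $h=2$, then $D$ is smooth, and we may assume that every fibre in $V$ is tangent to $D$. Indeed, at a transversal fibre, repeated elementary transformations along one branch of $D$ keep $D$ smooth. They produce infinitely many distinct valuations as fibres, and only finitely many of these are components of $C$.

Let $V_1$ be the sum of the fibres in $V$ which contain no point of multiplicity $h/2$ for $D$. Let $v_1$ be their number, and put $v_2=v-v_1$. Put $\theta=1$ if $h$ is even and $\theta=1/2$ if $h$ is odd. All multiplicities of $D+\theta V_1$ are at most $h/2$. Hence, on a resolution dominating $Y$,
\[
C+\tfrac h2K\equiv(a+\theta v_1)F+\text{(effective)}.
\]
The left-hand side is orthogonal to $F$. So if $a+\theta v_1>0$, then $\tau=h/2$ and we are in the ruled case with pencil $|F|$.

Assume $a+\theta v_1\le0$, and apply Lemma \ref{lem:plane}. If $h$ is odd, then $v_2=0$ and $v\le-2a$. Using $a\ge-h$, we find that $\Pi(Y)$ has degree at most $3h\le15$.

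If $h$ is even, the degree is at most $2h+1+v_2$, and $p_a(D)\le(h-1)^2$. For $h=2$, Hurwitz's formula gives $v_2\le4$. For $h=4,6$, the genus formula gives
\[
v_2\binom{h/2}2\le p_a(D)+h-1\le h(h-1),
\]
that is, $v_2\le12$ and $v_2\le10$ respectively. The degree is thus at most $9$, $21$ or $23$.
\end{proof}

\begin{proposition}\label{prop:small}
Suppose $\tau\le3$ and $\cdeg(C)>23$. Then the pair presents the ruled case. In the setting of \S\ref{sec:fact}, the number $3/10$ is admissible, and the pencil $|F|$ is the only element of $\Sigma(A(3/10,0))$.
\end{proposition}

\begin{proof}
The number $c=3/10$ is admissible because $\tau<10/3$. Suppose the nef part of $A(c,0)$ is zero. If $Z$ is not a quadric, then \eqref{eq:key} and Proposition \ref{prop:dp}(iii) give a plane model of degree less than $15$.

If $Z$ is a quadric, apply \eqref{eq:key} to $Q=-K_Z/2$. Since $R\cdot Q=0$, we get $C_Z\cdot Q<40/3$. Projection from a general point then gives a plane model of degree at most $13$.

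Both conclusions contradict the hypothesis. So the nef part is a positive multiple of a ruling $|F|$, and $cC\cdot F=2-sH_0\cdot F<2$. Hence $C\cdot F\le6$, and Lemma \ref{lem:six} applies.
\end{proof}

This proves the bound $23$ in (i) and (ii).

\subsection{The del Pezzo case}
Let $Z$ be the surface which Lemma \ref{lem:crit} attaches to $K+C/\tau$. Put $N_0=\tau N_Z$ and $\Delta=C_Z-N_0$. The lemma gives the decomposition stated in (ii), and also the properties of $-K_Z$ and $N_0$ when $\tau>3$.

Let $Z'$ be the blow-up of $Z$ at a point $x$. Push forward to $Z'$ the negative part of $C+\tau K$ from a resolution dominating $Z'$, and call the result $N_0'$. The divisors $C_{Z'}-N_0'$ and $\Delta-\tau E_x$ are both equivalent to $-\tau K_{Z'}$, and they have the same image on $Z$. So they are equal. Comparing the coefficients of $E_x$ gives $\mult_x\Delta\le\tau+\eps_x$.

If $\tau>1$, the exceptional curve of any blow-up of a resolution enters the negative part. Hence $Z$ does not depend on the resolution, and birational equivalences induce isomorphisms of these models.

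Every plane model has $(C+\tau K)\cdot H\ge0$, so $\cdeg(C)\ge3\tau$. Suppose $\tau>3$ and $Z$ is not a quadric, and let $R$ be the support of $N_0$. Since $C_Z$ is reduced, $N_0\le R$. Proposition \ref{prop:dp}(iii) gives a plane model of degree $3\tau+N_0\cdot H\le3\tau+5$. Optimality is shown in Example \ref{ex:five}.

\subsection{The ruled case}
We have seen that $|F|$ is invariant, and $(C+\tau K)\cdot F=0$ gives $C\cdot F=2\tau\ge2$. The existence and uniqueness statements in (iii) are in \S\ref{ssec:elm}.

We now prove the last two assertions of Theorem \ref{thmA}. Take $\Pi_0=\Pi_1$ of degree $d=\cdeg(C)$. It suffices to show that the connected component of $\Pi_0$ in $\cG_{d+10}$ contains an element of $\Sigma(K+C/\tau)$. Indeed, in the cases considered this element is a ruling, so it is joined to a plane of degree at most $d+10$.

For $\tau\le3$ this follows from Propositions \ref{prop:small} and \ref{prop:side}. For $\tau>3$, every positive $c<1/\tau$ is admissible, and $s(1/\tau,0)=0$. So $A(c,0)$ tends to $K+C/\tau$ as $c$ tends to $1/\tau$. We conclude by Lemma \ref{lem:semi} and Proposition \ref{prop:side}.

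\subsection{The contractible case}
A union of concurrent lines has Cremona degree $0$ by Lemma \ref{lem:six}. Any two $k$-tuples of distinct points are exchanged by an automorphism of an affine plane. So the following result completes the proof of Theorem \ref{thmA}.

\begin{proposition}
If $\cdeg(C)=0$, there is a plane model in which the components of $C$ are the exceptional curves of $k$ distinct proper points.
\end{proposition}

\begin{proof}
In a plane model of degree $0$, each component is centred at a point. Call a component \emph{isolated} if it is the exceptional curve of its centre and no other component has that centre. We show how to increase the number of isolated components.

Let $p$ be the centre of a non-isolated component. Apply a quadratic transformation based at $p$ and at two general points. It turns $E_p$ into a line, and it is a local isomorphism at the other centres. If $E_p$ is not a component, the degree is still $0$, and the components centred at $p$ now need one blow-up fewer. Repeat this with one of them. Either it becomes isolated, or we reach a model in which exactly one component appears, as a line $L$.

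In the latter case choose affine coordinates $(y,z)$ such that $L=\{z=0\}$ and all centres are affine points with distinct $y$-coordinates. Let $f(y)$ vanish exactly at the $y$-coordinates of the centres on $L$. Consider the map $(y,z)\mapsto(y,z/f(y)^n)$ to $\PP^1\times\PP^1$. For large $n$, it moves the components centred on $L$ to points of $\{z=\infty\}$. It is a local isomorphism at the other centres. Now $L$ is a fibre containing no centre, and projection from a general point of $L$ makes it isolated. The previously isolated components remain isolated throughout.
\end{proof}

\section{Cremona minimal models}\label{sec:min}

\subsection{The shape of a minimal model}
This is the counterpart of \cite[Theorem 0.2]{CC1}. The constant $3$ is optimal, by Example \ref{ex:three}.

\begin{proposition}\label{prop:shape}
Let $\Pi$ be a plane model of degree $d=\cdeg(C)>0$. Let $\mu_1\ge\mu_2\ge\mu_3$ be the highest multiplicities of the plane curve $C_\Pi$, at proper or infinitely near points $p_1,p_2,p_3$. Then either $d\ge\mu_1+\mu_2+\mu_3-3$, or every point other than $p_1$ of multiplicity at least $(d+3-\mu_1)/2$ is infinitely near to $p_1$.
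\end{proposition}

\begin{proof}
Order the points so that each comes after those to which it is infinitely near. A quadratic transformation reveals at most three hidden components, each as a line. By minimality, no such transformation is based at three points whose multiplicities add up to more than $d+3$. Three such points are not collinear, even on a component of $C_\Pi$.

So if $\mu_1+\mu_2+\mu_3>d+3$, both $p_2$ and $p_3$ are proximate to $p_1$, and $\mu_2>(d+3-\mu_1)/2$. If the conclusion failed, there would be a proper point $q\ne p_1$ of multiplicity at least $(d+3-\mu_1)/2$. The quadratic transformation based at $p_1,p_2,q$ would then lower the degree.
\end{proof}

\subsection{Chains of bounded complexity}
Let $B\subset\Pi_0$ be a reduced plane curve of degree at most $d$, with $k\le d$ components, and let $(S,C)$ be its minimal resolution. We may assume $d\ge9$, and we put $e=3d+21$. Let $\Bbbk\subset\C$ be a countable algebraically closed field over which $B$ is defined.

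A \emph{generic blow-up} of $S$ is its blow-up at $n_0$ points off $B$ and $n_1$ points on $B$, whose coordinates generate over $\Bbbk$ a field of transcendence degree $2n_0+n_1$. A plane model is \emph{generic} if it is dominated by a generic blow-up.

\begin{lemma}\label{lem:quad}
A generic plane model of degree at most $d$ is joined to $\Pi_0$ by a chain of transformations of degree at most $2$, through generic plane models of degree at most $e$.
\end{lemma}

\begin{proof}
By Theorem \ref{thmC}, it suffices to treat a non-linear de Jonqui\`eres transformation between models of degree at most $d'=d+10$ dominated by a generic blow-up $X$. Blow up the centres of the common pencil of lines. This gives two copies of $\F_1$ dominated by $X$. On each of them $a\le d'-3h/2$ and $h\le d'+1$.

Join them by models $Y_j\cong\F_{r_j}$ as in Lemma \ref{lem:elm}. By convexity $a(Y_j)\le d'-3h/2$. By Lemma \ref{lem:plane}, the model $\Pi(Y_j)$ has degree at most $2d'+k+1\le e$.

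On a maximal interval of indices with $r_j\ge2$, the negative section is always the same valuation. So on this interval we may construct all the $\Pi(Y_j)$ from initial segments of one sequence of general points. Then $\Pi(Y_j)$ and $\Pi(Y_{j+1})$ differ, for every $j$, by two elementary transformations, hence by a map of degree at most $2$. Choose the auxiliary points successively generic over a field of definition of all previous data. Blowing them up on $X$ gives a generic blow-up which dominates all the $\Pi(Y_j)$.
\end{proof}

The degree of a plane model does not bound the number of blow-ups needed to reach its hidden components. For generic models it does.

\begin{lemma}\label{lem:depth}
A generic plane model $\Pi$ of degree at most $e$ has a resolution obtained by at most $3e^2$ blow-ups.
\end{lemma}

\begin{proof}
Let $X$ be a generic blow-up dominating $\Pi$, and let $x$ run over the points blown up by $X\to\Pi$. Call $x$ \emph{essential} if $\mu_x\ge2$ or $\eps_x=1$. Blowing up the essential points, and the points to which they are infinitely near, gives a resolution.

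Put $g=e(e-1)/2$. Since $p_a(C_X)\ge1-k$, the genus formula gives $\sum m_x(m_x-1)/2\le g$. Hence there are at most $g+k$ essential points, and
\begin{equation}\label{eq:g}
\sum_{\mu_x\ge2}(\mu_x-2)\le g .
\end{equation}
By \eqref{eq:blow}, the number $3\deg C_\Pi+\sum(2-m_x)$ depends only on $K_X\cdot C$ and on the Picard number of $X$. Computing it also for $\Pi_0$, where the singular points have $m_x\ge2$, we get
\begin{equation}\label{eq:count}
\sum(2-m_x)\le2n_0+n_1+3e .
\end{equation}

Call $x$ \emph{constrained} if it is non-essential and is infinitely near of order one to a non-essential point $y$. Let $\ell$ be the number of such points. We adjoin to $\Bbbk$ the coefficients of the equation of $C_\Pi$, and then the coordinates of the points $x$ in order, taking the algebraic closure at each step. Call the final field $\Bbbk'$.

The equation contributes at most $e(e+3)/2$ to the transcendence degree. A point $x$ contributes at most $\max(2-\mu_x,0)$, since it lies on a known curve if $\mu_x=1$ and in a known finite set if $\mu_x\ge2$. A constrained point contributes at most $1-\mu_x$, since it also lies on the exceptional curve of $y$, which is not a component of $C$. By \eqref{eq:g} and \eqref{eq:count},
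\[
\operatorname{trdeg}_{\Bbbk}\Bbbk'\le\tfrac12e(e+3)+2n_0+n_1+3e+g-\ell .
\]

The surface $X$ and all its line bundles are defined over $\Bbbk'$. So the morphism $X\to\Pi_0$, and the points it blows up, are defined over $\Bbbk'$ up to an element of $\mathrm{PGL}_3(\C)$. Therefore $2n_0+n_1\le\operatorname{trdeg}_{\Bbbk}\Bbbk'+8$, and $\ell\le e^2+4e+8$.

The non-essential points which precede a given essential point directly form a run, in which all points but the first are constrained. Every non-essential point blown up in our resolution belongs to such a run, and there are at most $g+k$ runs. So the resolution needs at most
\[
2(g+k)+\ell\le2e^2+5e+8\le3e^2
\]
blow-ups.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
It is convenient to define the type of any plane model as the degrees of the components together with the list of the numbers $m_x\ge2$. This refines the definition in the Introduction. By the genus formula there are finitely many types of degree at most $d$ with $k\le d$ components, and they lie in an explicit finite list. So we may fix $k$ and one such type $\mathbf t$.

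Let $T$ parametrize the following data: a sequence $X\to\PP^2$ of at most $3e^2$ blow-ups, and $k$ disjoint smooth irreducible curves on $X$ of total degree at most $e$. Only finitely many divisor classes occur. So $T$ is a scheme of finite type, open in a product of relative Hilbert schemes over iterated blow-ups, and it carries a universal family. For $\delta\ge1$, let $U_\delta\subseteq T$ be the set of points whose plane is related, by a Cremona transformation of degree at most $\delta$, to a plane model of type $\mathbf t$.

\medskip\noindent\emph{Step 1: $U_\delta$ is open.}
Let $t\in U_\delta$, and let $X'\to X_t$ be a sequence of blow-ups dominating the model of type $\mathbf t$. Let $H'$ be the line class of that model. Each centre lies on exactly one component of $C$, or on none. Let $T'\to T$ parametrize the sequences of blow-ups with the same incidences. At each step the new centre varies in a smooth family of irreducible curves, or in the complement of $C$. So $T'\to T$ is smooth with irreducible fibres.

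The class $H'$ extends to the family over $T'$, and $H^1(X',H')=H^2(X',H')=0$. Hence on an open neighbourhood of the given point of $T'$ it defines a base point free net of self-intersection one, that is, a plane model. The exceptional classes $E_x$ of this model are the classes orthogonal to $H'$ with $E_x^2=K\cdot E_x=-1$. So its type, and the degree of the Cremona transformation, are constant near the given point. Since $T'\to T$ is open, $U_\delta$ is open.

\medskip\noindent\emph{Step 2: if $B$ has a plane model of type $\mathbf t$, it has a generic one.}
Apply the construction of Step 1 to the point $t$ given by $(S,C)$. The fibre $T'_t$ is irreducible, and birational to a product of copies of $S$ and of components of $C$. The condition that $H'$ defines a model of type $\mathbf t$ holds on a non-empty open subset. Choose $\Bbbk$ large enough that this subset is defined over it, and take a point generic over $\Bbbk$.

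\medskip\noindent\emph{Step 3: stabilization.}
The open sets $U_\delta$ increase, and $T$ is Noetherian. So $U_{2\delta}=U_\delta$ for some $\delta$. We claim that any such $\delta$ has the required property.

Suppose $B$ has a model of type $\mathbf t$. By Step 2 and Lemma \ref{lem:quad}, there is a chain of generic plane models of degree at most $e$, linked by maps of degree at most $2$, which leads from $\Pi_0$ to a model of type $\mathbf t$. By Lemma \ref{lem:depth}, they give points $t_0,\dots,t_r$ of $T$, and $t_r\in U_\delta$. If $t_{j+1}\in U_\delta$, then $t_j\in U_{2\delta}=U_\delta$. Hence $t_0\in U_\delta$, as claimed.

\medskip\noindent\emph{Step 4: computability.}
A point of $T$ is described by finitely many discrete choices and a bounded number of complex parameters. The choices are the charts of the blow-ups and the exceptional curves which are components. The parameters are the coordinates of the centres and the coefficients of the equations. A Cremona transformation of degree at most $\delta$ is described in the same way, by three forms and at most $3\delta$ base points.

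Irreducibility of a form, its multiplicities at the centres, and the absence of common factors or of further base points are effectively constructible conditions. So $U_{2\delta}=U_\delta$ is a first order sentence about $\C$ which we can write down. By quantifier elimination it is decidable. We test it for $\delta=1,2,\dots$ until it holds, and let $\delta(d)$ be the maximum of the results over all $k$ and $\mathbf t$.

Finally, let $B$ have algebraic coefficients and degree $d$. For each type of degree at most $d$, elimination decides whether it is attained by a transformation of degree at most $\delta(d)$. If it is, elimination also finds such a transformation with algebraic coefficients. Both $\cdeg(B)$ and $\cdeg^+(B)$ are at most $d$, so they are computed in this way.
\qed

\section{Applications and examples}\label{sec:ex}

The following is immediate from Theorem \ref{thmB} and its proof.

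\begin{corollary}
Among the reduced plane curves of a given degree, those with a given value of $\cdeg$ or of $\cdeg^+$ form an effectively constructible set. For a curve with algebraic coefficients, one can decide whether it is birationally equivalent, as a pair, to a union of lines.
\end{corollary}

In the next three examples $-K_Z$ is nef and big, and $\Gamma\in|-mK_Z|$ is a general, smooth curve. By \eqref{eq:blow}, $\Gamma$ has degree $3m$ in the planes dominated by $Z$, and degree at least $4m-1$ in all other plane models.

\begin{example}\label{ex:five}
Let $Z$ be the minimal resolution of the surface with singularities $4A_2$ in (F3). Let $R=R_1+\dots+R_4$ be its exceptional divisor, and take $C=\Gamma+R$ with $m\ge6$. A resolution of this pair presents the del Pezzo case, with $\tau=m$.

Take a plane dominated by $Z$, and let $b_j,b_j'\ge0$ be the degrees of the two curves in $R_j$. The curves of $R$ span $K_Z^\perp$ over $\mathbb Q$, and $(H+3K_Z)^2=-8$. Therefore
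\[
\sum_j(b_j^2+b_jb_j'+b_j'^2)=12 .
\]
By Riemann--Roch $-K_Z-R_j$ is effective, so $b_j+b_j'\le3$. If $H\cdot R\le4$, the sum would be at most $3^2+1^2=10$. Hence $H\cdot R\ge5$, and $\cdeg(C)=3\tau+5$.
\end{example}

\begin{example}\label{ex:three}
Let $Z$ be the del Pezzo surface of degree $6$. Let $C$ be the sum of $\Gamma$ and the six $(-1)$-curves, with $m\ge4$. The two planes dominated by $Z$ have minimal degree $d=3m+3$. In each of them the curve has three proper points of multiplicity $m+2$. So $\mu_1+\mu_2+\mu_3=d+3$, and the second alternative of Proposition \ref{prop:shape} fails.
\end{example}

\begin{example}
Blow up seven points of the plane, each general in the first neighbourhood of the previous one. The resulting surface $Z$ has exactly six $(-2)$-curves, of classes $E_i-E_{i+1}$. Let $C$ be the sum of these and $\Gamma$, with $m\ge3$.

A plane model of degree at most $3m+1$ is dominated by $Z$. Its line class $(q;\alpha_1,\dots,\alpha_7)$ has $\alpha_1\ge\dots\ge\alpha_7$, and its degree is $3m+\alpha_1-\alpha_7$. The equations $\sum\alpha_i=3q-3$ and $\sum\alpha_i^2=q^2-1$ leave only
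\[
(1;0^7),\qquad(2;1^3,0^4),\qquad(7;3^4,2^3),\qquad(8;3^7).
\]
The first and the last class are nef, and define plane models of degree $3m$. Each of the first two classes meets each of the last two in at least $5$. But a de Jonqui\`eres transformation of degree at least $5$ has at least nine base points, so it is not resolved on $Z$. Hence $d+10$ cannot be replaced by $d+1$ in Theorem \ref{thmC}, even for large $d$.
\end{example}

\begin{example}\label{ex:halphen}
Let $Z$ be the blow-up of the base points of a general pencil of cubics, and let $F_1,F_2$ be smooth fibres. For a point $p$ on another fibre, consider $F_1+F_2+E_p$ on the blow-up of $Z$ at $p$. This pair presents the del Pezzo case, with $\tau=2$ and model $Z$. By Theorem \ref{thmA}, any equivalence between two such pairs is an automorphism of $Z$.

Let $p$ run over the orbit of a very general point under the translations of the elliptic fibration. The orbit is infinite, and the corresponding pairs are all equivalent. A quadratic transformation based at $p$ and at two general points turns each pair into a plane curve of degree $13$. The group of automorphisms of $Z$ is discrete, so it has only finitely many elements of bounded degree. We thus obtain curves of degree $13$ which are all Cremona equivalent, but not by transformations of bounded degree. So in Theorem \ref{thmB} one can prescribe the type of the model, but not the curve itself.
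\end{example}

\begin{thebibliography}{99}

\bibitem{BF} J.~Blanc, J.-P.~Furter, \emph{Length in the Cremona group}, Ann. H. Lebesgue \textbf{2} (2019), 187--257.

\bibitem{CC1} A.~Calabri, C.~Ciliberto, \emph{Birational classification of curves on rational surfaces}, Nagoya Math. J. \textbf{199} (2010), 43--93. Numbering as in arXiv:0906.4963.

\bibitem{CC2} A.~Calabri, C.~Ciliberto, \emph{On Cremona contractibility of unions of lines in the plane}, Kyoto J. Math. \textbf{57} (2017), 55--78.

\bibitem{CC3} A.~Calabri, C.~Ciliberto, \emph{Contractible curves on a rational surface}, arXiv:1611.02949.

\bibitem{Fu} O.~Fujino, \emph{Minimal model theory for log surfaces}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 339--371.

\bibitem{HM} C.~D.~Hacon, J.~McKernan, \emph{The Sarkisov program}, J. Algebraic Geom. \textbf{22} (2013), 389--405.

\bibitem{Ii} S.~Iitaka, \emph{Classification of reducible plane curves}, Tokyo J. Math. \textbf{11} (1988), 363--379.

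\bibitem{KT} H.~Kojima, T.~Takahashi, \emph{Reducible curves on rational surfaces}, Tokyo J. Math. \textbf{29} (2006), 301--317.

\bibitem{Me} M.~Mella, \emph{Equivalent birational embedding IV: reduced varieties}, arXiv:2203.15645.

\bibitem{MP} M.~Mella, E.~Polastri, \emph{Equivalent birational embeddings II: divisors}, Math. Z. \textbf{270} (2012), 1141--1161.

\bibitem{MZ} M.~Miyanishi, D.-Q.~Zhang, \emph{Gorenstein log del Pezzo surfaces of rank one}, J. Algebra \textbf{118} (1988), 63--84.

\bibitem{SC} V.~V.~Shokurov, S.~R.~Choi, \emph{Geography of log models: theory and applications}, Cent. Eur. J. Math. \textbf{9} (2011), 489--534.

\end{thebibliography}

\end{document}
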